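\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\k}{\mathrm{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Cremona equivalence of schemes]{Cremona equivalence of singular\\ and non-reduced schemes}
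\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X,Y\subset\p^n$ be subschemes of codimension $\geq2$ over a field of characteristic zero. We show that any isomorphism between Zariski neighbourhoods of finitely many points of $X$ and of $Y$ is induced by a birational map of $\p^n$ which is biregular at these points. This map can be chosen to be a product of linear maps and copies of a single quadratic transformation.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preliminaries.}

The ground field $\k$ is any field of characteristic zero, and $n\geq2$. Subschemes of $\p^n$ are closed. They may be reducible or non-reduced, and may have embedded components.

\begin{definition}
For a subscheme $X\subset\p^n$, let $\Bir(X)$ be the group of isomorphisms between open subschemes containing all associated points of $X$, taken up to shrinking. The \emph{decomposition group} $\Dec(X)$ consists of the maps in $\Bir(\p^n)$ which are local isomorphisms at these points and restrict to an element of $\Bir(X)$. The \emph{inertia group} $\Ine(X)$ is the kernel of $\Dec(X)\to\Bir(X)$.
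\end{definition}

We fix the quadratic transformation $\mu\in\Bir(\p^n)$ given in affine coordinates by
\[ \mu(x_1,x_2,\ldots,x_n)=(x_1x_2,\,x_2,\ldots,x_n), \]
and put $Q_n=\langle\,\PGL_{n+1},\,\mu\,\rangle$. The exchange of the homogeneous coordinates $x_0$ and $x_2$ conjugates $\mu$ to $\mu^{-1}$.

\subsection{Motivation.}
The question of which maps between subschemes come from maps of the ambient space has been approached from several sides.

\subsubsection{Cremona equivalence of varieties}
Mella--Polastri~\cite{MP} proved that every birational map between irreducible subvarieties of $\p^n$ of codimension $\geq2$ is induced by an element of $\Bir(\p^n)$. Ciliberto--Cueto--Mella--Ranestad--Zwiernik~\cite{CCMRZ} extended this to reduced schemes. Both results concern the generic points of $X$, and rely on a projection from a point being birational on $X$.

This leaves two problems. The first is whether the same is true for non-reduced schemes. The second is whether the Cremona map can be made biregular at a given singular point. In both situations the Zariski tangent space of $X$ may have dimension $n$, and then no projection embeds $X$. This already happens for the first infinitesimal neighbourhood of a line in $\p^3$, and for the three coordinate axes in $\A^3$.

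\subsubsection{Extension to automorphisms of affine space}
Following Jelonek~\cite{Jel}, Kaliman~\cite{Kal} and Srinivas~\cite{Sri} showed that an isomorphism between closed subvarieties of $\A^n$ of dimension $d$ extends to an automorphism of $\A^n$ if $n$ exceeds both $2d+1$ and the dimension of every Zariski tangent space. Kaliman--Udumyan~\cite{KU} allow non-reduced schemes, again in large codimension.

\subsubsection{Generators of the Cremona group}
Over an algebraically closed field we have $\Bir(\p^2)=Q_2$, by the theorem of Noether and Castelnuovo. For $n\geq3$, Hudson~\cite{Hud} and Pan~\cite{Pan} showed that maps of bounded degree never generate the complex Cremona group. By Blanc--Lamy--Zimmermann~\cite{BLZ}, neither do the linear and de Jonqui\`eres maps. It is natural to ask how much of this failure can be seen along a subscheme.

\subsection{Main results}
We solve both problems above, with no hypothesis on the singularities.

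\begin{theorem}\label{mainTheorem}
Let $X,Y\subset\p^n$ be subschemes of dimension $\leq n-2$ and let $S\subset X$ be a finite set of points, closed or not. Let $\phi$ be an isomorphism from an open neighbourhood of $S$ in $X$ onto an open subscheme of $Y$. Then there is a map
\[ g=\lambda_r\,\mu\,\lambda_{r-1}\cdots\lambda_1\,\mu\,\lambda_0,\qquad \lambda_i\in\PGL_{n+1}, \]
which restricts to $\phi$ near $S$, and in which each factor is a local isomorphism at the image of $S$ under the preceding ones.
\end{theorem}

For instance, let $A$ be a local ring of $\A^n$ and let $I,J\subset A$ be ideals of height $\geq2$. Then every $\k$-isomorphism $A/I\simeq A/J$ lifts to an automorphism of $A$, without passing to the completion or the henselisation.

It follows that no subscheme of codimension two, however thick, distinguishes $\Bir(\p^n)$ from $Q_n$:

\begin{theorem}\label{decTheorem}
Let $X\subset\p^n$ be a subscheme of dimension $\leq n-2$. Then $\Dec(X)\cap Q_n\to\Bir(X)$ is surjective. Moreover, every map in $\Bir(\p^n)$ which is a local isomorphism at the associated points of $X$ belongs to $Q_n\cdot\Ine(X)$.
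\end{theorem}

Theorem~\ref{mainTheorem} fails for hypersurfaces, but one extra variable is enough to make them equivalent:

\begin{theorem}\label{cylinderTheorem}
Let $X,Y\subset\A^n$ be hypersurfaces, possibly non-reduced, and let $p\in X$, $q\in Y$ be closed points with $\k$-isomorphic local rings. Then some birational map of $\A^{n+1}$ is a local isomorphism at $(p,0)$, sends it to $(q,0)$, and maps $X\times\A^1$ onto $Y\times\A^1$ near these points.
\end{theorem}

For irreducible varieties at their generic points this is Mella's theorem on cones~\cite{Mel}.

The plan of the proof is set out in \S~\ref{mainSection}. As in \cite{Kal,MP,Sri}, we pass from one embedding to another by exchanging coordinates one at a time. However, we project with two-dimensional fibres and require the projection only to be finite. The problem then becomes one about finite subschemes of the plane over a semi-local ring.

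\begin{remark}
Characteristic zero is used in \S~\ref{planeSection} and for Bertini's theorem in Lemma~\ref{lemC}. We do not know whether Theorem~\ref{mainTheorem} holds in positive characteristic.
\end{remark}

\section{The main Proposition}\label{mainSection}

A \emph{germ} $(X,S)$ is an affine $\k$-scheme $X$ of finite type with a finite set $S$ of closed points, taken up to shrinking $X$ around $S$. We write $\cO_{X,S}$ for its semi-local ring.

\begin{definition}
An \emph{embedding} of $(X,S)$ in $\A^n$ is a tuple $x\in\cO_{X,S}^{\,n}$ for which $\cO_{\A^n,x(S)}\to\cO_{X,S}$ is surjective.

A word in affine automorphisms of $\A^n$ and $\mu^{\pm1}$ is \emph{admissible} at a subset $\Sigma\subset\A^n$ if, whenever $\mu^{\pm1}$ is applied, the second coordinate has no zero on the current image of $\Sigma$. Two embeddings $x,y$ are \emph{equivalent} if $y=\theta(x)$ for a word $\theta$ admissible at $x(S)$.
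\end{definition}

Equivalently, an embedding is a map which identifies a neighbourhood of $S$ with a locally closed subscheme of $\A^n$.

\begin{definition}
Let $R$ be a semi-local $\k$-algebra and $B$ a finite $R$-algebra. A pair $(s,t)\in B^2$ is \emph{generating} if $B=R[s,t]$. A \emph{move} on generating pairs is one of:
\begin{enumerate}
\item[(M1)] an affine automorphism of $\A^2$ defined over $\k$;
\item[(M2)] $(s,t)\mapsto(s+b(t),t)$, where $b\in R[T]$;
\item[(M3)] $\mu^{\pm1}\colon(s,t)\mapsto(st^{\pm1},t)$, provided that $t\in B^\times$.
\end{enumerate}
\end{definition}

Since $B$ is integral over its subring $R[t]$, an element of $R[t]$ which is invertible in $B$ is invertible in $R[t]$. In particular, moves take generating pairs to generating pairs.

Let $u\in\cO_{X,S}^{\,n-2}$ and $R=\cO_{\A^{n-2},u(S)}$, and suppose that $\cO_{X,S}$ is a localisation of a finite $R$-algebra $B$. Each generating pair $(s,t)$ of $B$ then gives an embedding $(s,t,u)$ of $(X,S)$. We call two embeddings \emph{adjacent} if they arise in this way from the same $u$ and $B$.

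\begin{proposition}\label{mainProp}
Let $(X,S)$ be a germ of dimension $\leq n-2$, and assume:
\begin{enumerate}
\item[(A)] Any two generating pairs of a finite algebra over a Noetherian semi-local $\k$-algebra are joined by moves.
\item[(B)] If $x$ is an embedding of $(X,S)$ in $\A^n$ and $b$ is a rational function on $\A^{n-1}$ which is regular at $(x_2,\ldots,x_n)(S)$, then $x$ is equivalent to $\big(x_1+b(x_2,\ldots,x_n),x_2,\ldots,x_n\big)$.
\item[(C)] Any two embeddings of $(X,S)$ in $\A^n$ are joined by a chain in which consecutive terms are adjacent or differ by an element of $\GL_n(\k)$.
\end{enumerate}
Then all embeddings of $(X,S)$ in $\A^n$ are equivalent.
\end{proposition}

\begin{proof}
By (C) it is enough to treat adjacent embeddings $(s,t,u)$ and $(s',t',u)$. By (A) there is a sequence of moves from $(s,t)$ to $(s',t')$ in $B$. Appending $u$ to each pair gives a sequence of embeddings of $(X,S)$. A step of type (M1) or (M3) is an equivalence by definition. A step of type (M2) adds to the first coordinate a rational function of the others which is regular at the image of $S$, so it is an equivalence by (B).
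\end{proof}

The three statements are proved in Lemmas~\ref{lemA}, \ref{lemB} and \ref{lemC} respectively. The proof of (B) uses the conclusion of the proposition for $\A^{n-1}$, so the whole argument is an induction on $n$.

\section{Finite subschemes of the plane}\label{planeSection}

In this section $R$ is a Noetherian semi-local $\k$-algebra with Jacobson radical $\fr$, and $B$ is a finite $R$-algebra. We write $w\sim w'$ if the generating pairs $w,w'$ are joined by moves.

\subsection{Shears and overshears}
For each non-zero $v\in\k^2$, fix a basis $s_v,t_v$ of linear forms on $\k^2$ with $s_v(v)=1$ and $t_v(v)=0$. We use the same letters for their values on the pair under consideration. An \emph{overshear} in the direction $v$ is an operation
\[ w\longmapsto w+\big(b(t_v)+\nu(t_v)s_v\big)v, \]
where $b,\nu\in R[T]$ and $\nu(t_v)$ is nilpotent in $B$. It is a \emph{shear} if $\nu=0$.

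\begin{lemma}\label{overshear}
Every overshear is a composition of moves.
\end{lemma}

\begin{proof}
We may take $(s_v,t_v)=(s,t)$. By the binomial series, $1+\nu(t)=a^2$ for a unit $a\in R[t]$, so it suffices to show that $(s,t)\sim(a^2s,t)$.

If $s$ is a unit then $(s,t)\sim(s^{-1},t)$. Indeed, we may temporarily add a constant to $t$ to make it a unit, and $\mu$ and the exchange of $s$ and $t$ generate all invertible monomial substitutions.

Adding a general constant to $s$ changes both $(s,t)$ and $(a^2s,t)$ by a shear, and makes $s$ and $1-as$ units. Now Hua's identity
\[ a^2s=a-\big(a^{-1}+(s^{-1}-a)^{-1}\big)^{-1} \]
obtains $a^2s$ from $s$ by shears, a change of sign and inversions of units.
\end{proof}

The next lemma is the planar case of an observation of Anders\'en--Lempert~\cite{AL}. Compare also Anick~\cite{Ani}.

\begin{lemma}\label{fields}
Let $j\geq1$ and let $v$ run through $j+2$ pairwise independent vectors of $\k^2$. Then $t_v^jv$ and $t_v^{j-1}s_vv$ span the homogeneous vector fields of degree $j$ on $\A^2$.
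\end{lemma}

\begin{proof}
The powers $t_v^{j+1}$ span the forms of degree $j+1$. Their Hamiltonian fields are multiples of the $t_v^jv$, and span the fields of divergence zero. The divergence of $t_v^{j-1}s_vv$ is $t_v^{j-1}$, and these powers span the forms of degree $j-1$.
\end{proof}

\subsection{Moving to a nearby pair}

\begin{lemma}\label{squareZero}
Let $\fa\subset R$ be an ideal with $\fa^2=0$. If $w$ is a generating pair and $w'\equiv w \bmod \fa B$, then $w'\sim w$.
\end{lemma}

\begin{proof}
Since $w$ generates $B$, we have $w'-w=\sum a_i\xi_i(w)$ with $a_i\in\fa$ and $\xi_i$ polynomial vector fields over $\k$. We may take each $\xi_i$ to be constant or as in Lemma~\ref{fields}. Apply the overshears $\id+a_i\xi_i$ in turn. As $\fa^2=0$, the $i$th one adds exactly $a_i\xi_i(w)$.
\end{proof}

The next lemma shows that, over a field, nearby pairs can be reached by a formula which depends rationally on the target.

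\begin{lemma}\label{section}
Let $K\supset\k$ be a field and $E$ a finite $K$-algebra with generating pair $w=(s,t)$. Suppose that $t$ is a unit and that each of $s$, $t$, $st$ generates the $K$-algebra $L=E_{\mathrm{red}}$. Let $(\Lambda,\fm)$ be a local $K$-algebra with residue field $K$, and put $E_\Lambda=E\otimes_K\Lambda$.

Then every pair $w'\equiv w\bmod\fm E_\Lambda$ is obtained from $w$ by applying a shear, $\mu$, a shear, $\mu^{-1}$, and then finitely many overshears, where all the polynomials $b,\nu$ which occur have coefficients in $\fm$.
\end{lemma}

\begin{proof}
Write $L=K[s,t]/\fn$, with $s,t$ now regarded as variables. The algebra $E$ is a quotient of $K[s,t]/\fn^N$ for some $N\geq2$. After lifting $w'$, we may assume that $E=K[s,t]/\fn^N$. We also write $\fn$ for the ideal $\fn E_\Lambda$.

As $L$ is \'etale over $K$, differentiation identifies $\fn/\fn^2$ with $L_\Lambda\,ds\oplus L_\Lambda\,dt$. Thus every pair $z$ has a Jacobian matrix $J(z)$ with entries in $L_\Lambda$, and $z\bmod\fn^2$ is determined by $z\bmod\fn$ and $J(z)$.

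We use the following consequence of Nakayama's lemma repeatedly. If the reduction of $f\in E_\Lambda$ generates $L$, then $f$ generates $L_\Lambda$ over $\Lambda$, and every element of $\fm L_\Lambda$ is of the form $b(f)$ with $b\in\fm[T]$. Moreover, the characteristic polynomial $\chi_f$ of $f$ on $L_\Lambda$ satisfies $\chi_f(f)\in\fn$, and $\chi_f'(f)$ is a unit. We only use directions $v$ for which $t_v$ generates $L$. This excludes finitely many lines in $\k^2$.

Below, $z$ denotes the pair reached so far. At the end of each step $z\equiv w\bmod\fm$.

\emph{The determinant:} Put $e=\det J(w')\in1+\fm L_\Lambda$. A shear replaces $t$ by some $t_1\equiv et\bmod\fn$, and $\mu$ then gives $(st_1,t_1)$. Since $st_1$ generates $L_\Lambda$, a second shear replaces $t_1$ by some $t_2\equiv t\bmod\fn$. Applying $\mu^{-1}$ gives $z=(st_1/t_2,t_2)$. Shears have determinant $1$, so $\det J(z)=t_1/t_2=e$.

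\emph{Modulo $\fn$:} Both entries of $z$ generate $L_\Lambda$. Hence two shears, one in each coordinate, give $z\equiv w'\bmod\fn$. They do not change $\det J(z)$.

\emph{Modulo $\fn^2$:} The matrix $g=J(w')J(z)^{-1}$ lies in $\SL_2(L_\Lambda)$, and $g\equiv1\bmod\fm$. The shear in the direction $v$ with polynomial $c\chi_{t_v}$, where $c\in\fm[T]$, fixes $z$ modulo $\fn$. It multiplies $J(z)$ on the left by the transvection
\[ \tau_v(a)\colon\xi\mapsto\xi+a\,t_v(\xi)v,\qquad a=c(t_v)\chi_{t_v}'(t_v), \]
and $a$ can be any element of $\fm L_\Lambda$.

Take pairwise independent directions $v_1,v_2,v_3$. As $v_1,gv_3$ is a basis of $L_\Lambda^2$, there are $c_1,c_3\in\fm L_\Lambda$ with $g(v_2+c_3v_3)=v_2+c_1v_1$. So there are $a_1,a_3\in\fm L_\Lambda$ such that $\tau_{v_1}(a_1)^{-1}g\,\tau_{v_3}(a_3)^{-1}$ fixes $v_2$. This matrix has determinant $1$ and is the identity modulo $\fm$, so it equals $\tau_{v_2}(a_2)$ with $a_2\in\fm L_\Lambda$. Thus three shears give $z\equiv w'\bmod\fn^2$.

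\emph{Higher orders:} Suppose that $z\equiv w'\bmod\fn^j$ with $2\leq j<N$. The module $\fn^j/\fn^{j+1}$ is the $j$th symmetric power of $\fn/\fn^2$. Using the basis of $\fn/\fn^2$ given by the differentials of the entries of $z$, we view the class of $w'-z$ as a homogeneous vector field of degree $j$ with coefficients in $\fm L_\Lambda$.

For a direction $v$, choose $r,q\in\Lambda[T]$ with $r(t_v)\chi'_{t_v}(t_v)\equiv1$ and $q(t_v)\equiv s_v$ modulo $\fn$. The elements
\[ \alpha=r(t_v)\chi_{t_v}(t_v),\qquad \beta=s_v-q(t_v)+q'(t_v)\alpha \]
lie in $\fn$ and have differentials $dt_v$ and $ds_v$. By Lemma~\ref{fields}, $w'-z$ is congruent modulo $\fn^{j+1}$ to a sum of terms
\[ c(t_v)\,\alpha^j\,v\qquad\text{and}\qquad c(t_v)\,\alpha^{j-1}\beta\,v,\qquad c\in\fm[T]. \]
Each term defines an overshear, and we apply these in turn. Changing $z$ by elements of $\fn^j$ changes the value of each term by elements of $\fn^{2j-1}\subset\fn^{j+1}$. The effects therefore add up modulo $\fn^{j+1}$, and we reach $z\equiv w'\bmod\fn^{j+1}$. Since $\fn^N=0$, the process ends with $z=w'$.
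\end{proof}

\subsection{Proof of statement (A)}
We argue by induction on the base, solving first modulo a high power of an element $\delta$ and then away from $\delta=0$. This is in the spirit of Berson--van den Essen--Wright~\cite{BEW}.

\begin{lemma}\label{lemA}
Any two generating pairs $w,w'$ of $B$ satisfy $w\sim w'$.
\end{lemma}

\begin{proof}
Suppose first that $R$ is reduced. Let $\fq$ be a minimal prime, and put $K=R_\fq$ and $E=B\otimes_RK$. A general affine function over $\k$ separates the finitely many geometric points of $E$, and so does a product of two general affine functions. After a move (M1) we may therefore assume that $w=(s,t)$ satisfies the hypotheses of Lemma~\ref{section} and that $t\in B^\times$.

Let $h=(h_1,\ldots,h_l)$ be linear coordinates on $E^2$. Apply Lemma~\ref{section} to $\Lambda=K[h]_{(h)}$ and the universal pair $w+h$. We obtain a word $W(h)$ taking $w$ to $w+h$, whose finitely many coefficients have the form
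\[ P_i(h)/D(h),\qquad P_i,D\in K[h],\quad P_i(0)=0,\quad D(0)=1. \]
We choose $D$ so that the two units to which $\mu^{\pm1}$ are applied are invertible in $E[h][1/D]$.

\emph{The case $\fr=0$:} Here $R$ is a product of fields and $K$ is any one of them. For $h\in E^2$ with $D(h)\neq0$, use the coefficients of $W(h)$ in the factor $K$ and zero in the other factors. By Lemma~\ref{overshear} we get $w\sim w+h$. So, when the other components are fixed, the classes of $\sim$ are Zariski open in the set of generating pairs of $E$. This set is an open subset of a vector space over an infinite field, hence irreducible, so there is only one class. Changing one component at a time gives $w\sim w'$.

\emph{The case $\fr\neq0$:} We no longer assume that $R$ is reduced. We claim that there is a non-zero ideal $\fa\subset\fr$ such that $w\sim z$ for every pair $z\equiv w\bmod\fa B$. If $R$ is not reduced, this follows from Lemma~\ref{squareZero}.

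If $R$ is reduced, take $\fq\not\supset\fr$ above. Choose $\delta\in\fr\setminus\fq$ with $\delta\fq=0$, so that $R[1/\delta]\subset K$. After replacing $\delta$ by a multiple outside $\fq$, the module $B[1/\delta]^2$ is free with coordinates $h$, and the word $W$ and the inverses of its two units are defined over $R[1/\delta][h][1/D]$. Fix $m\geq1$ such that $\delta^mR\to R[1/\delta]$ and $\delta^mB\to B[1/\delta]$ are injective.

Let $M\geq m$ be large, and let $h$ be any pair with entries in $\delta^MB$. Then $P_i(h)$ and $D(h)-1$ lie in $\delta^mR$. As $\delta\in\fr$, the coefficients of $W(h)$ lie in $\delta^mR$. Apply this word to $w$ in $B$. Each intermediate pair is congruent to $w$ or $\mu(w)$ modulo $\delta^mB$, so its second entry is a unit. Each element $\nu(t_v)$ lies in $\delta^mB$ and is nilpotent in $B[1/\delta]$, so it is nilpotent in $B$. Thus every step is a composition of moves. The final pair agrees with $w+h$ both modulo $\delta^mB$ and in $B[1/\delta]$, so it equals $w+h$. This proves the claim with $\fa=\delta^MR$.

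By Noetherian induction the lemma holds for $B/\fa B$ over $R/\fa$. Moves over $R/\fa$ lift to moves over $R$, because $\fa B$ lies in the Jacobson radical of $B$. Hence $w'\sim z$ for some $z\equiv w\bmod\fa B$, and $z\sim w$ by the claim.
\end{proof}

\section{Subschemes of codimension at least two}

In this section $(X,S)$ is a germ of dimension $\leq n-2$.

\subsection{Proof of statement (B)}
A triangular map with an arbitrary denominator need not belong to $Q_n$. We show that, along $X$, the denominator can be replaced by one for which it does.

\begin{lemma}\label{lemB}
If $n\geq3$, assume that any two embeddings in $\A^{n-1}$ of a germ of dimension $\leq n-3$ are equivalent. Then statement {\rm(B)} holds for $(X,S)$.
\end{lemma}

\begin{proof}
Let $C=\k[z]$ be the coordinate ring of $\A^{n-1}$ and put $S'=(x_2,\ldots,x_n)(S)$. Let $U$ be the group of units $a\in\cO_{\A^{n-1},S'}$ for which
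\[ m_a\colon(x_1,z)\longmapsto(a(z)x_1,z) \]
is given by a word admissible at $\A^1\times S'$, and put $T=U\cap C$. The multiplicative set $T$ contains every affine function without zeros on $S'$, so it spans $C$ over $\k$.

For $a\in U$, conjugating the translation $x_1\mapsto x_1+1$ by $m_a$ gives $x_1\mapsto x_1+a(z)$. Every element of $T^{-1}C$ is a sum of elements of $U$. Hence (B) holds whenever $b\in T^{-1}C$.

Let $\theta$ be a word on $\A^{n-1}$ admissible at $S'$, and let $\theta_j$ be a component without zeros on $S'$. Then
\[ m_{\theta_j}=(\id\times\theta)^{-1}\,m_{z_j}\,(\id\times\theta), \]
and $m_{z_j}$ is $\mu$ up to a permutation of the coordinates, so $\theta_j\in U$. If moreover $\theta_j=P/Q$ with $P\in C$ and $Q\in T$, then $P=\theta_jQ\in T$, so $\theta_j$ is a unit of $T^{-1}C$. It follows, by induction on the length of $\theta$, that all components of $\theta$ lie in $T^{-1}C$, and that those without zeros on $S'$ are quotients of elements of $T$.

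Now write $b=f/c$ with $f,c\in C$ and $c$ without zeros on $S'$. Let $I$ be the kernel of $C\to\cO_{X,S}$. Each irreducible component of $V(I)$ meets $S'$ and has dimension $\leq n-2$. So each irreducible component $Z$ of $V(I+cC)$ is disjoint from $S'$ and has dimension $\leq n-3$. For $n=2$ there is no such component.

Give $Z$ its reduced structure. A general linear projection $Z\to\A^{n-2}$ is birational onto its image, and so embeds $Z$ near some closed point $p$. The germ $(Z\sqcup S',\{p\}\cup S')$ therefore has an embedding in $\A^{n-1}$ whose first coordinate is $0$ on $Z$ and $1$ on $S'$. By assumption it is obtained from the inclusion by an admissible word $\theta$. Writing $\theta_1=P/Q$ with $P,Q\in T$, we see that $P=\theta_1Q$ vanishes on $Z$.

Take the product of these polynomials $P$ over all $Z$. A power of it is an element $Q_0\in T\cap(I+cC)$, say $Q_0\equiv cc'\bmod I$. Then $b$ has the same image in $\cO_{X,S}$ as $fc'/Q_0\in T^{-1}C$, which proves the lemma.
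\end{proof}

\subsection{Proof of statement (C)}

\begin{lemma}\label{lemC}
Statement {\rm(C)} holds for $(X,S)$.
\end{lemma}

\begin{proof}
Let $x,y$ be two embeddings. Shrink $X$ so that both are immersions of $X$ and $\dim X\leq n-2$. Let $\overline X$ be the closure of $(x,y)(X)$ in $\p^n\times\p^n$. The boundary $\overline X\setminus X$ has dimension $\leq n-3$. For $p\in S$, the only point of $\overline X$ over $x(p)$ is $p$, and likewise for $y(p)$.

Replace $x$ and $y$ by their images under two general elements of $\GL_n(\k)$, and put
\[ u^i=(y_1,\ldots,y_i,\,x_{i+1},\ldots,x_{n-2})\colon X\to\A^{n-2},\qquad 0\leq i\leq n-2. \]
The conditions below are constructible and can be checked over $\overline\k$. Since $\k$ is infinite, they can be met by choices defined over $\k$.

\emph{Finiteness:} Fix $i$ and a geometric point $p$ of $S$. The $n-2$ equations $u^i_j=u^i_j(p)$, once homogenised, define general members of linear systems on $\overline X$ whose only base point is $p$. Away from $p$, their intersection avoids any given closed subset of dimension $\leq n-3$. By Bertini's theorem it consists of $p$ and finitely many smooth points of $X_{\mathrm{red}}$, at which the $du^i_j$ are independent.

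The closure of the graph of $u^i$ in $\overline X\times\A^{n-2}$ is proper over $\A^{n-2}$. We have just seen that its fibres over $u^i(S)$ are finite and contained in $X$. Hence $u^i$ is finite over a neighbourhood of $u^i(S)$. So if $S_i=(u^i)^{-1}(u^i(S))$, then $B_i=\cO_{X,S_i}$ is finite over $R_i=\cO_{\A^{n-2},u^i(S)}$, and $\cO_{X,S}$ is a localisation of $B_i$.

By Nakayama's lemma, a pair $(s,t)$ generates $B_i$ over $R_i$ provided that it separates the geometric points of each fibre, and that $ds$, $dt$ and the $du^i_j$ span the cotangent space of $X$ at these points. In particular $(x_{n-1},x_n)$ generates $B_0$ and $(y_{n-1},y_n)$ generates $B_{n-2}$.

\emph{The exchange:} The cotangent spaces of $X$ have dimension $\leq n$, and are spanned by the $dx_j$ and also by the $dy_j$. At a point of $S$ the $du^i_j$ are general covectors, and at the other points of $S_i$ they are independent. In both cases they span a subspace of codimension $\leq2$.

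Let $i<n-2$. The function $y_{i+1}$ is general with respect to $u^i$, and $x_{i+1}$ is general with respect to $u^{i+1}$. Hence the differentials of
\[ y_1,\ldots,y_{i+1},\,x_{i+1},\ldots,x_{n-2} \]
span a subspace of codimension $\leq1$ at every point of $S_i\cup S_{i+1}$. A general polynomial $t_i$ in $x$ of large degree separates the geometric points of $S_i\cup S_{i+1}$ and supplies the missing covector at each of them. Then $(y_{i+1},t_i)$ generates $B_i$ and $(x_{i+1},t_i)$ generates $B_{i+1}$.

The embeddings $(y_{i+1},t_i,u^i)$ and $(x_{i+1},t_i,u^{i+1})$ differ by a permutation. So the following chain alternates between permutations and adjacencies:
\begin{multline*}
x,\ (x_{n-1},x_n,u^0),\ (y_1,t_0,u^0),\ (x_1,t_0,u^1),\ (y_2,t_1,u^1),\ \ldots\\
\ldots,\ (x_{n-2},t_{n-3},u^{n-2}),\ (y_{n-1},y_n,u^{n-2}),\ y.
\end{multline*}
For $n=2$ there is no exchange to make, and $x$ and $y$ are themselves adjacent.
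\end{proof}

\subsection{Proof of Theorem~\ref{mainTheorem}}
By induction on $n\geq2$, Proposition~\ref{mainProp} and Lemmas~\ref{lemA}, \ref{lemB} and \ref{lemC} show that any two embeddings in $\A^n$ of a germ of dimension $\leq n-2$ are equivalent.

Replace each point of $S$ by a closed point of its closure lying in the domain of $\phi$. This only strengthens the conclusion. After linear changes of coordinates, $S$ and $\phi(S)$ lie in $\A^n$. The inclusion of $X$ and the map $\phi$ are then two embeddings of the germ $(X,S)$, so they are related by a word admissible at $S$. The maps $\mu^{\pm1}$ are local isomorphisms where $x_2\neq0$, and $\mu^{-1}$ is conjugate to $\mu$ by a linear map. The word therefore has the required form.\qed

\subsection{Proof of Theorem~\ref{decTheorem}}
Let $S$ be the set of associated points of $X$. The first assertion is Theorem~\ref{mainTheorem} with $Y=X$.

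If $f\in\Bir(\p^n)$ is a local isomorphism at the points of $S$, then it is an open immersion on a neighbourhood $V$ of $S$. Apply Theorem~\ref{mainTheorem} to $f|_{X\cap V}$, with $Y$ the scheme-theoretic closure of $f(X\cap V)$. This gives $g\in Q_n$ with $g^{-1}f\in\Ine(X)$.\qed

\section{Hypersurfaces}

The bound $\dim X\leq n-2$ in Theorem~\ref{mainTheorem} cannot be raised. Classically, an irreducible plane sextic with ten nodes is birational to a line, but is not the image of a line under any element of $\Bir(\p^2)$. See \cite{Coo}, and \cite{MP2} for examples in higher dimension. We can still apply the theorem to a hypersurface $X\subset\A^n$ by placing it in a hyperplane of $\A^{n+1}$.

\begin{proof}[Proof of Theorem~\ref{cylinderTheorem}]
Write $X=V(F)$ and $Y=V(G)$, and let $t$ be the last coordinate on $\A^{n+1}$. The isomorphism of local rings extends to neighbourhoods of $p$ and $q$. By Theorem~\ref{mainTheorem}, there is a birational map of $\A^{n+1}$ which is a local isomorphism from $(p,0)$ to $(q,0)$ and identifies the ideals $(F,t)$ and $(G,t)$ there. It lifts to an isomorphism between the blow-ups of these ideals over neighbourhoods of the two points.

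The chart $t=Ft'$ of the first blow-up is a copy of $\A^n\times\A^1$, in which the exceptional divisor is $X\times\A^1$. The fibre over $(p,0)$ is a projective line, and all but one of its points lie in this chart. The same holds for the second blow-up.

Hence, for general $c\in\k$, the lifted map is a local isomorphism of $\A^{n+1}$ at $(p,c)$ which takes $X\times\A^1$ to $Y\times\A^1$. The image of $(p,c)$ is $(q,c')$, with $c'$ in the residue field of $q$. Choose a polynomial $a$ on $\A^n$ with $a(q)=c'$. Composing with $t'\mapsto t'+c$ on the source and $t'\mapsto t'-a$ on the target gives the required map.
\end{proof}

\begin{remark}
The finite set $S$ in Theorem~\ref{mainTheorem} cannot be replaced by the whole of $X$. A line and a smooth conic with a rational point in $\p^3$ are isomorphic, but their normal bundles have degrees $2$ and $6$. So no Cremona map taking one to the other is a local isomorphism along the entire line.
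\end{remark}

\end{document}
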